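\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\Haus}{\mathscr H}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title{\textbf{Cone envelopes and weak solvability\\ of the Lorentzian capillary problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Maniscalco proved that, on a ball and for a class of rough data, the minimiser of the Born--Infeld action solves the capillary problem up to the boundary, away from the closure of its light segments. We give a short proof of this theorem that uses neither smooth approximations nor a priori gradient bounds. We replace the minimiser by an envelope of cones of slope $1-\tau$, and show by one integration along rays that this costs $o(\tau)$. The argument applies to every bounded convex domain and to all compatible measure data. For $L^1$ data it shows that the minimiser is a weak solution everywhere, even if it has light segments.
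\end{abstract}

\section{Introduction}

\subsection*{The problem}

Let $\Omega\subset\R^m$, $m\geq2$, be a bounded convex domain with exterior unit normal $n$. Let $\rho$ and $\psi$ be finite signed Radon measures on $\Omega$ and $\del\Omega$ which are \emph{compatible}, that is, $\rho(\Omega)=\psi(\del\Omega)$. We consider the problem
\begin{equation}\label{eq:problem}
-\div(wDu)=\rho\quad\text{in }\Omega,\qquad -wDu\cdot n=\psi\quad\text{on }\del\Omega,\qquad w\doteq\frac1{\sqrt{1-|Du|^2}}.
\end{equation}
It prescribes the mean curvature of a space-like graph in Minkowski space and its contact angle with the cylinder over $\del\Omega$. It also governs the potential of a charge $\rho$ in Born--Infeld electrostatics.

Put $\mu\doteq\rho-\psi$, a measure on $\overline\Omega$. A $1$-Lipschitz function $u$ is a \emph{weak solution} in a relatively open set $U\subseteq\overline\Omega$ if $w\in L^1(U)$ and
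\begin{equation}\label{eq:weak}
\int_\Omega wDu\cdot D\eta\,dx=\int_{\overline\Omega}\eta\,d\mu
\end{equation}
for all Lipschitz $\eta$ with compact support in $U$. The candidate solution is the unique minimiser $u$ of
\[
I_{\rho,\psi}(v)\doteq\int_\Omega\Big(1-\sqrt{1-|Dv|^2}\Big)dx-\int_{\overline\Omega}v\,d\mu
\]
in the class $\mathscr A(\Omega)$ of $1$-Lipschitz functions with zero mean. The difficulty is that $u+\tau\eta$ need not be $1$-Lipschitz for any $\tau\neq0$.

A \emph{light segment} is a segment $\overline{xy}\subset\overline\Omega$ with $|u(x)-u(y)|=|x-y|>0$. We write $S$ for the union of all light segments, endpoints included, and $K_\psi^\rho$ for the closure of the union of those contained in $\Omega$.

For the Dirichlet problem, bounded sources were treated by Bartnik and Simon \cite{BS}. Byeon, Ikoma, Malchiodi and Mari \cite{BIMM} obtained solvability away from light segments for sources as in Theorem~\ref{thm:main} below. They also showed that, for $m\geq3$, point charges at the ends of a light segment can prevent the minimiser from being a solution. De Filippis and Mingione \cite{DM} excluded light segments for sources in $L^{m-1}$ and in larger Lorentz spaces. Maniscalco studied \eqref{eq:problem}, first with bounded data \cite{M1} and then with rough data \cite{M2}.

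\subsection*{Main results}

Our purpose is to give a simple proof of the principal solvability result of \cite{M2}, the third theorem in its introduction.

\begin{introthm}[Maniscalco]\label{thm:main}
Let $\Omega=B$ be a ball and let $\Sigma\Subset B$ be compact with $\Haus^1(\Sigma)=0$. Suppose that
\[
\rho=f\,dx+\nu,\qquad f\in L^1(B)\cap L^2_\loc(B\setminus\Sigma),\qquad\spt\nu\subseteq\Sigma,
\]
and that $\psi\in L^q(\del B)$, $q>1$, is compatible with $\rho$. Then the minimiser $u$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item It belongs to $W^{2,2}_\loc(B\setminus(\Sigma\cup K_\psi^\rho))$ and weakly solves \eqref{eq:problem} in $\overline B\setminus K_\psi^\rho$.
\item If $\Omega'\Subset B\setminus(\Sigma\cup K_\psi^\rho)$ is open and $\rho\in L^\infty(\Omega')$, then $w\in L^\infty_\loc(\Omega')$ and $u\in C^{1,\beta}_\loc(\Omega')$ for some $\beta\in(0,1)$. If $\rho$ is smooth in $\Omega'$, so is $u$.
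\item If $m=2$, then $K_\psi^\rho=\varnothing$.
\end{enumerate}
\end{introthm}

Our proof of solvability does not use the symmetry of the ball or the structure of the data, and it gives more.

\begin{introthm}\label{thm:general}
Let $\Omega$ be a bounded convex domain and let $\rho,\psi$ be any compatible measures. Then $w\in L^1(\Omega)$, and:
\begin{enumerate}[label=(\roman*)]
\item identity \eqref{eq:weak} holds for every Lipschitz $\eta$ on $\overline\Omega$ with $\spt\eta\cap S=\varnothing$, and for every Lipschitz $\eta$ if $|\mu|(S)=0$;
\item $\Haus^{m-1}(S)=0$.
\end{enumerate}
In particular, $u$ is a weak solution in all of $\overline\Omega$ if $m=2$, or if $\rho\in L^1(\Omega)$ and $\psi\in L^1(\del\Omega)$.
\end{introthm}

Part (ii) should be compared with \cite[Theorem 1.11]{DM}, where local integrability of $w$ is shown to imply $\Haus^{m-1/2}(S)=0$, and $S=\varnothing$ if $m=2$. We also include the no-light-segment theorem of \cite{M2}.

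\begin{introthm}[Maniscalco]\label{thm:nolight}
If $\Omega$ is a bounded convex domain and $\rho\in L^{m-1}(\Omega)$, $\psi\in L^{m-1}(\del\Omega)$ are compatible, then $K_\psi^\rho=\varnothing$.
\end{introthm}

For Theorem~\ref{thm:nolight} we only shorten the barrier argument of \cite{DM,M2}, and the other results do not depend on it. The global gradient and Hessian bounds for more regular data, which make up the first two theorems of \cite{M2}, are neither used nor reproved here.

\subsection*{Strategy}

In \cite{M2}, smooth solutions for mollified data are constructed by a Moser iteration and the continuity method. Their tilt functions $w$ are then shown to be uniformly integrable. In the interior this rests on the higher integrability and removable singularity theorems of \cite{BIMM}, and near the boundary on an estimate obtained by convolution on $SO(m)$.

We work with the minimiser itself. We lower $u$ to a function $u_\tau$ of slope at most $1-\tau$ on the support of $\eta$, so that $u_\tau+\tau\eta$ is admissible. The set $A_\tau=\{u_\tau<u\}$ satisfies
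\[
\int_{A_\tau}(1-|Du|)\,dx\leq m\tau|A_\tau|.
\]
Since $w\in L^1$, it follows that the graph of $u$ over $A_\tau$ has Lorentzian area $o(\tau)$. Also, $u-u_\tau=o(\tau)$ away from light segments. The modification is therefore invisible in the first variation, and \eqref{eq:weak} follows. Boundary points need no separate treatment. The same estimate bounds the size of $S$, and one further competitor gives $W^{2,2}$ regularity.

The function $u_\tau$ is a localised Pasch--Hausdorff envelope, given by McShane's formula \cite{McS}. Using it as a competitor is in the spirit of Lipschitz truncation, and integration along rays is familiar from Monge's transport problem \cite{CFM}. Beyond textbook facts, the only result we quote is the theorem of Bartnik and Simon for bounded sources. It is used only for Theorem~\ref{thm:main}(ii).

\section{Preliminaries}

Write $a(p)\doteq\sqrt{1-|p|^2}$, so that $a(Du)=w^{-1}$. As $\Omega$ is convex, a Lipschitz function $v$ is $1$-Lipschitz on $\overline\Omega$ exactly when $|Dv|\leq1$ a.e. Recall that two Lipschitz functions have the same gradient a.e.\ on the set where they agree.

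The minimiser exists because $\mathscr A(\Omega)$ is compact in $C(\overline\Omega)$ and $I_{\rho,\psi}$ is lower semicontinuous. It is unique by strict convexity. Since $\mu(\overline\Omega)=0$, adding a constant does not change $I_{\rho,\psi}$. Hence
\begin{equation}\label{eq:min}
\int_\Omega\big(a(Dv)-a(Du)\big)\,dx\leq\int_{\overline\Omega}(u-v)\,d\mu\qquad\text{for every $1$-Lipschitz $v$.}
\end{equation}
The next two lemmas are known; see \cite{BDP,BIMM} for the argument of the first and \cite{M2} for the second.

\begin{lem}\label{lem:L1}
We have $w\in L^1(\Omega)$. In particular, $|Du|<1$ a.e.
\end{lem}

\begin{proof}
Take $v=(1-t)u$ in \eqref{eq:min} and divide by $t$. The integrand on the left is non-negative and tends to $w|Du|^2\in[0,\infty]$ as $t\downarrow0$. Fatou's lemma gives $\int w|Du|^2\,dx\leq\int u\,d\mu$, and $w=w|Du|^2+w^{-1}$.
\end{proof}

\begin{lem}\label{lem:tube}
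Let $u(y')-u(y)=|y'-y|=l>0$. If $x\in\overline\Omega$ is within distance $\delta\leq l/12$ of the middle third of $\overline{yy'}$, then
\[
|x-y|\geq l/4,\qquad u(x)-u(y)\geq|x-y|-4\delta^2/l.
\]
\end{lem}

\begin{proof}
The projection of $x$ onto the segment is at distance $t\in[l/4,3l/4]$ from $y$. Hence $|x-y|\geq l/4$ and
\[
|x-y|+|x-y'|\leq\sqrt{t^2+\delta^2}+\sqrt{(l-t)^2+\delta^2}\leq l+4\delta^2/l.
\]
Now use $u(x)\geq u(y')-|x-y'|=u(y)+l-|x-y'|$.
\end{proof}

\section{Cone envelopes and the first variation}

For a non-empty compact set $Y\subseteq\overline\Omega$ and $\tau\in(0,1)$, define
\[
c_y(x)\doteq u(y)+(1-\tau)|x-y|,\qquad u_\tau\doteq\min\Big\{u,\ \min_{y\in Y}c_y\Big\},\qquad A_\tau\doteq\{x\in\Omega : u_\tau(x)<u(x)\}.
\]
The sets $A_\tau$ decrease as $\tau\downarrow0$. Since $u$ is $1$-Lipschitz, so is $u_\tau$, and
\begin{equation}\label{eq:gap}
u(x)-c_y(x)\leq\tau|x-y|.
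\end{equation}

\subsection{The area estimate}

The following lemma is the key step. It holds for any $1$-Lipschitz function $u$.

\begin{lem}\label{lem:key}
We have $\displaystyle\int_{A_\tau}(1-|Du|)\,dx\leq m\tau|A_\tau|$.
\end{lem}

\begin{proof}
If $\{y_i\}$ is dense in $Y$, the sets $A_\tau$ built from $\{y_1,\dots,y_N\}$ increase to the one built from $Y$. So we may assume $Y=\{y_1,\dots,y_N\}$. Partition $\Omega$ into cells $V_i$, by placing $x$ in $V_i$ when $i$ is the first index that minimises $c_{y_i}(x)$. Then $A_\tau\cap V_i=\{u>c_{y_i}\}\cap V_i$.

Along a ray issuing from $y_i$, the function $c_{y_i}$ grows at rate $1-\tau$, and no $c_{y_j}$ grows faster. Since $\Omega$ is convex, the ray therefore meets $V_i$ in an interval $0<r<R$, up to endpoints, where $r=|x-y_i|$ and $R\geq0$.

On this ray let $g(r)\doteq(u-c_{y_i})_+$. By \eqref{eq:gap}, $0\leq g\leq\tau r$. For almost every ray, $g'\leq(|Du|-1+\tau)\mathbf 1_{\{g>0\}}$ a.e. Thus
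\[
0\leq R^{m-1}g(R)=\int_0^R\Big(g'+\frac{m-1}{r}\,g\Big)r^{m-1}dr\leq\int_0^R\big(|Du|-1+m\tau\big)\mathbf 1_{\{g>0\}}\,r^{m-1}dr.
\]
Integrate over the directions of the rays and sum over $i$.
\end{proof}

\begin{cor}\label{cor:small}
As $\tau\downarrow0$, we have $|A_\tau|=o(\sqrt\tau)$ and $\int_{A_\tau}w^{-1}dx=o(\tau)$.
\end{cor}

\begin{proof}
Since $w^{-2}\leq2(1-|Du|)$, Lemma~\ref{lem:key} and the Cauchy--Schwarz inequality give
\[
\int_{A_\tau}w^{-1}dx\leq\sqrt{2m\tau}\,|A_\tau|.
\]
Combined with $|A_\tau|^2\leq\int_{A_\tau}w\,dx\int_{A_\tau}w^{-1}dx$, this yields
\[
|A_\tau|\leq\sqrt{2m\tau}\int_{A_\tau}w\,dx.
\]
As $w\in L^1(\Omega)$, we get first $|A_\tau|\to0$ and then $\int_{A_\tau}w\,dx\to0$. Both claims follow.
\end{proof}

\subsection{The Euler--Lagrange equation}

\begin{prop}\label{prop:EL}
Let $\eta$ be Lipschitz on $\overline\Omega$. If $\spt\eta\cap S=\varnothing$ or $|\mu|(S)=0$, then \eqref{eq:weak} holds.
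\end{prop}

\begin{proof}
We may assume $\eta\not\equiv0$ and $|D\eta|\leq1$. Take $Y=\spt\eta$. Since $c_x(x)=u(x)$, the function $u_\tau$ agrees on $Y$ with the $(1-\tau)$-Lipschitz function $\min_{y\in Y}c_y$. Outside $Y$ we have $D\eta=0$. Hence $v\doteq u_\tau+\tau\eta$ is $1$-Lipschitz.

Insert $v$ in \eqref{eq:min}. Using $a(Dv)\geq0$ on $A_\tau$ and $Du_\tau=Du$ a.e.\ in $\Omega\setminus A_\tau$, we obtain
\begin{equation}\label{eq:variation}
\int_{\overline\Omega}\eta\,d\mu\leq\int_{\Omega\setminus A_\tau}\frac{a(Du)-a(Du+\tau D\eta)}{\tau}\,dx+\frac1\tau\int_{A_\tau}w^{-1}dx+\int_{\overline\Omega}\frac{u-u_\tau}{\tau}\,d\mu.
\end{equation}
We let $\tau\downarrow0$ in each term. The first integrand equals
\[
\frac{2Du\cdot D\eta+\tau|D\eta|^2}{a(Du)+a(Du+\tau D\eta)},
\]
so its absolute value is at most $3w$. Since $A_\tau$ decreases to a null set, the first term tends to $\int_\Omega wDu\cdot D\eta\,dx$ by dominated convergence. The second term tends to zero by Corollary~\ref{cor:small}.

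By \eqref{eq:gap}, the third integrand lies between $0$ and $\diam\Omega$. Suppose that it does not tend to zero at a point $x$. Then there are $\eps>0$, $\tau_k\downarrow0$ and $y_k\in Y$ such that
\[
u(x)-u(y_k)-(1-\tau_k)|x-y_k|\geq\eps\tau_k.
\]
By \eqref{eq:gap}, $|x-y_k|\geq\eps$. A limit point $y\in Y$ of $\{y_k\}$ then satisfies $u(x)-u(y)=|x-y|\geq\eps$, so $x\in S$ and $y\in S\cap Y$. Under either hypothesis, such points $x$ form a $|\mu|$-null set. The third term therefore tends to zero by dominated convergence.

Thus $\int\eta\,d\mu\leq\int wDu\cdot D\eta\,dx$. Replacing $\eta$ by $-\eta$ gives equality.
\end{proof}

\section{Light segments}

\subsection{The size of the light set}

\begin{prop}\label{prop:size}
We have $\Haus^{m-1}(S)=0$. In particular, $S=\varnothing$ if $m=2$.
\end{prop}

\begin{proof}
Let $M_l$ be the set of midpoints of light segments of length $l>0$.

\smallskip\noindent\textit{Step 1. Midpoints.} Take $Y=\overline\Omega$, $\tau$ small and $\delta\doteq l\sqrt\tau/5$. Let $z\in M_l$, and let $y$ be the lower endpoint of a corresponding segment. By Lemma~\ref{lem:tube},
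\[
u-c_y\geq\frac{\tau l}{4}-\frac{4\delta^2}{l}>0\qquad\text{in }\Omega\cap B_\delta(z).
\]
So $A_\tau$ contains $\Omega\cap B_\delta(z)$, which by convexity has measure at least $(\delta/\diam\Omega)^m|\Omega|$.

Choose a maximal family of points of $M_l$ at mutual distances at least $2\delta$, and let $N$ be their number. Corollary~\ref{cor:small} gives $N\delta^m\leq C|A_\tau|=o(\delta)$. The $N$ balls of radius $2\delta$ about these points cover $M_l$, so $\Haus^{m-1}(M_l)=0$. This settles the case $m=2$, because a light segment of length $2l$ would give a whole segment in $M_l$.

\smallskip\noindent\textit{Step 2. Endpoints.} We use the Lipschitz dependence of ray directions, known from optimal transport \cite{CFM}. Let two light segments of length $l$ run upwards from $z-\xi$ to $z+\xi$ and from $z'-\xi'$ to $z'+\xi'$. Then
\begin{align*}
2l&=\big[u(z+\xi)-u(z'-\xi')\big]+\big[u(z'+\xi')-u(z-\xi)\big]\\
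&\leq|\xi+\xi'+(z-z')|+|\xi+\xi'-(z-z')|\leq2\sqrt{|\xi+\xi'|^2+|z-z'|^2}.
\end{align*}
Since $|\xi+\xi'|^2=l^2-|\xi-\xi'|^2$, this says that $|\xi-\xi'|\leq|z-z'|$. The endpoints $z\pm\xi$ thus form two Lipschitz images of $M_l$, which are $\Haus^{m-1}$-null. Finally, every point of $S$ is an endpoint of a light segment of rational length.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nolight}}

Suppose that $y,y'\in\Omega$ and $u(y')-u(y)=|y'-y|>0$. Below, $c,C,k$ are positive constants independent of the small parameter $\lambda>0$. With $r\doteq|x-y|$, set
\[
b\doteq u(y)+\int_0^r\frac{ds}{\sqrt{1+\lambda^2s^{2m-2}e^{2s}}},\qquad F\doteq\frac{Db}{a(Db)}=\frac{e^{-r}}{\lambda r^{m-1}}\,Dr,\qquad g\doteq(u-b)_+.
\]
We have $c\lambda^2r^{2m-1}\leq u(y)+r-b\leq C\lambda^2$ on $\overline\Omega$, so $g\leq C\lambda^2$. By Lemma~\ref{lem:tube}, $g\geq c\lambda^2$ on a tube of radius comparable to $\lambda$ about the middle third of $\overline{yy'}$. Hence
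\begin{equation}\label{eq:lower}
\int_\Omega g\,dx\geq c\lambda^{m+1}.
\end{equation}

Away from $y$ we have $-\div F=|F|\geq2k/\lambda$. By convexity, $(x-y)\cdot n\geq\dist(y,\del\Omega)$ a.e.\ on $\del\Omega$. After decreasing $k$, we therefore have $F\cdot n\geq2k/\lambda$ there. Let $\sigma$ be the sum of Lebesgue measure on $\Omega$ and surface measure on $\del\Omega$, and write $\mu=\gamma\sigma$ with $\gamma\in L^{m-1}(\sigma)$. Taking $v=\min\{u,b\}=u-g$ in \eqref{eq:min} and using the concavity of $a$, we find
\[
\int g\gamma\,d\sigma\geq\int_{\{g>0\}}\big(a(Db)-a(Du)\big)dx\geq\int_\Omega F\cdot Dg\,dx\geq\frac{2k}{\lambda}\int g\,d\sigma.
\]
The last step is the divergence theorem. The pole of $F$ contributes nothing, since $|F|=O(r^{1-m})$ and $g(y)=0$. With $E\doteq\{|\gamma|>k/\lambda\}$, we conclude that
\[
\frac k\lambda\int g\,d\sigma\leq\int_Eg|\gamma|\,d\sigma\leq C\lambda^2\Big(\frac\lambda k\Big)^{m-2}\int_E|\gamma|^{m-1}d\sigma=o(\lambda^m).
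\]
This contradicts \eqref{eq:lower}.\qed

\section{Second derivatives}

In \cite{BIMM}, Hessian bounds come from estimates on the second fundamental form of smooth approximations. Here we use Nirenberg's difference quotients in the form of inner variations. The average of two opposite variations exceeds the gradient constraint only to second order.

\begin{prop}\label{prop:H2}
Let $B_r\subset B_{2r}\Subset\Omega$ be concentric balls. If $\rho=f\,dx$ in $B_{2r}$ with $f\in L^2(B_{2r})$, then $u\in W^{2,2}(B_r)$.
\end{prop}

\begin{proof}
Fix a unit vector $e$ and $\phi\in C_c^\infty(B_{2r})$ with $0\leq\phi\leq1$ and $\phi=1$ on $B_r$. Put $\kappa\doteq\|D\phi\|_\infty$. For $0<h<1/\kappa$, the maps $\Phi_{\pm h}(x)\doteq x\pm h\phi(x)e$ are diffeomorphisms of $\Omega$ with Jacobians $1\pm h\del_e\phi$. The field $P\doteq(Du,w^{-1})$ takes values in the unit sphere of $\R^m\times\R$. Set
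\begin{gather*}
Q=(Q',Q'')\doteq\tfrac12(P\circ\Phi_h+P\circ\Phi_{-h}),\qquad T_h=(T_h',T_h'')\doteq\tfrac12(P\circ\Phi_h-P\circ\Phi_{-h}),\\
v_h\doteq\tfrac12(u\circ\Phi_h+u\circ\Phi_{-h}),\qquad Z\doteq Q''+h\,\del_e\phi\,T_h''+\tfrac14|T_h|^2.
\end{gather*}
The chain rule and a change of variables give
\[
Dv_h=Q'+h(e\cdot T_h')D\phi,\qquad\int_\Omega Z\,dx=\int_\Omega w^{-1}dx+\frac14\int_\Omega|T_h|^2dx.
\]
Since $|Q|^2+|T_h|^2=1$, we have $|Q|\leq1-\frac12|T_h|^2$. Therefore
\[
|(Dv_h,Z)|\leq|Q|+\kappa h|T_h|+\tfrac14|T_h|^2\leq1+\kappa h|T_h|-\tfrac14|T_h|^2\leq1+\kappa^2h^2\doteq\theta.
\]
Thus $v\doteq v_h/\theta$ is $1$-Lipschitz and $a(Dv)\geq Z/\theta$. Insert $v$ in \eqref{eq:min} and multiply by $\theta$ to get
\[
\frac14\int_\Omega|T_h|^2dx\leq\kappa^2h^2\Big(\int_\Omega w^{-1}dx+\int_{\overline\Omega}u\,d\mu\Big)+\int_{B_{2r}}(u-v_h)f\,dx.
\]
Moreover, $v_h-u=\int_0^h\phi\,e\cdot T_s'\,ds$ a.e. The finite quantity $\omega(h)\doteq\sup_{0<s\leq h}\|T_s\|_{L^2(\Omega)}$ therefore satisfies
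\[
\omega(h)^2\leq Ch^2+4\|f\|_{L^2(B_{2r})}\,h\,\omega(h),
\]
whence $\omega(h)\leq Ch$. On $B_r$ we have $2T_h'=Du(\cdot+he)-Du(\cdot-he)$. Dividing by $h$ and letting $h\downarrow0$ gives $\del_eDu\in L^2(B_r)$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem~\ref{thm:general}}

The integrability of $w$ is Lemma~\ref{lem:L1}. Parts (i) and (ii) are Propositions~\ref{prop:EL} and~\ref{prop:size}. If $m=2$, or if both data are in $L^1$, then (ii) gives $|\mu|(S)=0$, and (i) applies to every Lipschitz $\eta$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

The relative interior of any segment in $\overline B$ lies in $B$, so $S\subseteq K_\psi^\rho\subseteq\overline S$. By Lemma~\ref{lem:L1} and Proposition~\ref{prop:EL}, $u$ is a weak solution in $\overline B\setminus K_\psi^\rho$. By Proposition~\ref{prop:H2}, $u\in W^{2,2}_\loc(B\setminus\Sigma)$. This proves (i), and (iii) follows from Proposition~\ref{prop:size}.

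For (ii) we use the following classical result \cite[Theorem 4.1 and Corollaries 4.2, 4.3]{BS}; see also \cite[Theorem 1.3]{BIMM}.

\begin{quote}\itshape
Let $B'$ be a ball and $f\in L^\infty(B')$. Let $\varphi:\del B'\to\R$ satisfy $|\varphi(x)-\varphi(y)|<|x-y|$ for $x\neq y$. Then the unique minimiser of $\int_{B'}(1-a(Dv)-fv)\,dx$ among $1$-Lipschitz functions with boundary values $\varphi$ belongs to $C^1(B')$ and satisfies $|Dv|<1$ in $B'$.
\end{quote}

Take a ball $B'\Subset\Omega'$ and $\varphi=u|_{\del B'}$. The strict inequality holds because $\overline{B'}$ does not meet $K_\psi^\rho$. Extending competitors by $u$ outside $B'$ and using \eqref{eq:min}, we see that $u|_{B'}$ is the minimiser in this statement. Hence $u\in C^1(\Omega')$ with $|Du|<1$, and so $w\in L^\infty_\loc(\Omega')$.

By (i), $u$ is now a $W^{2,2}_\loc$ solution of
\[
\sum_{i,j}w\big(\delta_{ij}+w^2u_iu_j\big)u_{ij}=-\rho\qquad\text{in }\Omega'.
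\]
The coefficients are continuous and locally uniformly elliptic. Linear $L^p$ theory \cite[Chapter 9]{GT} gives $u\in W^{2,p}_\loc(\Omega')$ for every $p<\infty$, hence $u\in C^{1,\beta}_\loc(\Omega')$ for every $\beta\in(0,1)$. If $\rho$ is smooth in $\Omega'$, repeated use of Schauder theory shows that $u$ is smooth there.\qed

\end{document}
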